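\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The Stanley--Gasharov conjecture and hole lengths]{The Stanley--Gasharov conjecture fails for every hole length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stanley--Gasharov conjecture, that claw-free graphs have Schur positive chromatic symmetric functions, was disproved in 2026 by graphs containing short induced cycles. We ask whether it can be restored by restricting the lengths of the induced cycles. For every $\ell\geq 4$ we construct claw-free graphs that are not Schur positive and all of whose holes have length $\ell$, and we give the negative coefficient in closed form. We also show that the conjecture fails for line graphs of simple bipartite graphs of maximum degree four and arbitrarily large girth. This decides the conjecture for every class of claw-free graphs defined by forbidding hole lengths, except for the class of chordal graphs.
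\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{chromatic symmetric function} of a finite graph $G=(V,E)$, defined by Stanley in \cite{S1}, is
\[
X_G(\bx)=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. We call $G$ \emph{Schur positive} if the coefficient $[s_\lambda]X_G$ of every Schur function $s_\lambda$ is nonnegative.

Gasharov \cite{G} proved that incomparability graphs of $(3+1)$-free posets are Schur positive, and Hikita \cite{Hik} proved that they are even $e$-positive. These graphs are \emph{claw-free}, that is, they have no induced subgraph $K_{1,3}$. The following extension of Gasharov's theorem was open from 1998 until 2026.

\begin{conjecture}[Stanley--Gasharov {\cite[Conjecture~1.4]{S2}}]\label{conj:SG}
Every claw-free graph is Schur positive.
\end{conjecture}

Matherne and Morales \cite{MM} and, independently, Prajapati \cite{P} disproved Conjecture~\ref{conj:SG}. An exhaustive computation gives the following precise statement.

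\begin{theorem}[{\cite{P}}]\label{thm:P}
Every claw-free graph with at most $11$ vertices is Schur positive. Exactly two connected claw-free graphs with $12$ vertices are not Schur positive, and their coefficients of $s_{(3,3,3,3)}$ are $-64$ and $-40$.
\end{theorem}

Wang, Zhang, and Zhao \cite{WZZ} then built two infinite families of counterexamples. In the other direction, Bayer, Castellano, and Celano \cite{BCC} showed that the coefficients of shape $(\lambda_1,\lambda_2,1^k)$ are nonnegative for all claw-free graphs, and Kaliszewski \cite{K} had shown that hook coefficients are nonnegative for all graphs.

These results leave the problem of finding the hereditary classes of claw-free graphs on which Conjecture~\ref{conj:SG} survives; see \cite{FHM,HHT} for the corresponding problem for $e$-positivity. A \emph{hole} is an induced cycle of length at least four. The two graphs of Theorem~\ref{thm:P} contain a hole of length four and a hole of length five, respectively (see Example~\ref{ex:M4}). It is therefore natural to ask whether the conjecture holds when short holes are forbidden, or when only some other set of hole lengths is allowed. Our first main theorem shows that allowing any single length already makes it fail.

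\begin{thmx}[Theorem~\ref{thm:holes}]\label{thmx:A}
Let $\ell\geq4$ and $M\geq 4$, and put $c=\lfloor \ell/2\rfloor+1$. There is a connected claw-free graph $G$ with $cM$ vertices such that every hole of $G$ has length $\ell$ and
\[
[s_{(c^M)}]X_G<0 .
\]
For $M=4$ this coefficient is $-64\cdot 6^{c-3}$ if $\ell$ is even and $-40\cdot 6^{c-3}$ if $\ell$ is odd.
\end{thmx}

The graphs in Theorem~\ref{thmx:A} are line graphs of multigraphs, and the construction uses parallel edges. Our second main theorem removes the parallel edges and all odd cycles as well. The resulting counterexamples are perfect and diamond-free, and each of their small induced subgraphs is the line graph of a forest.

\begin{thmx}[Theorem~\ref{thm:girth}]\label{thmx:B}
For every $g$ and every $M\geq4$, there is a simple bipartite graph of maximum degree $M$ and girth at least $g$ whose line graph is not Schur positive.
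\end{thmx}

Consequently, Conjecture~\ref{conj:SG} cannot be repaired by forbidding finitely many further induced subgraphs, unless one of them is the line graph of a forest (Corollary~\ref{cor:forbidden}).

Both theorems rest on an exact evaluation for two families of multigraphs $H_4(a,b)$ and $H_5(a,b)$, introduced in Definition~\ref{def:H}. For $a=b=1$ it recovers the two coefficients of Theorem~\ref{thm:P} without a computer.

\begin{thmx}[Theorem~\ref{thm:formula}]\label{thmx:C}
Let $a,b\geq1$, and put $M=a+b+2$, $W=M(M+1)$, and $z=(a+1)(b+1)$. Then the line graph of $H_4(a,b)$ satisfies
\[
[s_{(3^M)}]X_{L(H_4(a,b))}=(M-2)!^2\,a!\,b!\,\bigl((W-4z)^2-2z^2\bigr),
\]
and there is a similar closed formula for $H_5(a,b)$.
\end{thmx}

Theorem~\ref{thmx:A} applies to every nonempty set of allowed hole lengths. We do not settle the remaining case, that of claw-free chordal graphs.

Section~\ref{sec:prelim} fixes notation for line graphs and symmetric polynomials. In Section~\ref{sec:replacement} we show that replacing an edge by a regular bipartite graph preserves the signs of the Schur coefficients with a bounded number of rows. Section~\ref{sec:column} expresses the column coefficient of a weighted coloring sum through chromatic polynomials, and Section~\ref{sec:short} uses this to prove Theorem~\ref{thmx:C}. Theorems~\ref{thmx:A} and~\ref{thmx:B} are proved in Section~\ref{sec:proofs}.

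\section{Preliminaries}\label{sec:prelim}

\subsection{Line graphs and holes}
We write $[M]=\{1,\dots,M\}$. A \emph{multigraph} is finite and may have parallel edges, but no loops. The \emph{line graph} $L(H)$ of a multigraph $H$ is the simple graph whose vertices are the edges of $H$, two of them being adjacent when they share an endpoint. The neighborhood of a vertex of $L(H)$ is a union of two cliques, so $L(H)$ is claw-free. Proper colorings of $L(H)$ are the same as proper edge colorings of $H$.

\begin{lemma}\label{lem:holes}
If $L(H)$ has a hole of length $\ell$, then $H$ has a cycle through $\ell$ distinct vertices.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_\ell$ be the hole, with indices taken modulo $\ell$, and let $v_i$ be a common endpoint of $e_i$ and $e_{i+1}$. If $v_i=v_j$ for some $i\neq j$, then at least three of the edges contain this vertex. They form a triangle in the hole, which is impossible. Hence the $v_i$ are distinct, and $e_i$ joins $v_{i-1}$ to $v_i$.
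\end{proof}

We use two classical facts. By K\H{o}nig's theorem, an $M$-regular bipartite multigraph has a proper edge coloring with $M$ colors. By a theorem of Erd\H{o}s and Sachs \cite{ES}, for all $M\geq2$ and $g\geq 3$ there is a finite simple $M$-regular graph of girth at least $g$. Passing to the bipartite double cover, we may take this graph to be bipartite.

The chromatic polynomial of a graph $\Gamma$ is denoted by $\chi_\Gamma$. It has Whitney's expansion
\begin{equation}\label{eq:whitney}
\chi_\Gamma(t)=\sum_{T\subseteq E(\Gamma)}(-1)^{|T|}\,t^{|\pi(T)|},
\end{equation}
where $\pi(T)$ is the partition of $V(\Gamma)$ into the components of $(V(\Gamma),T)$. The graph with no vertices has chromatic polynomial $1$.

\subsection{Symmetric polynomials}
We refer to \cite[Chapter~7]{EC2} for the ring $\Lambda$ of symmetric functions and its elements $e_k$, $p_k$, and $s_\lambda$. Setting $x_i=0$ for $i>M$ sends $s_\lambda$ to zero if $\lambda$ has more than $M$ parts, and sends the other Schur functions to a basis of the symmetric polynomials in $x_1,\dots,x_M$. Thus, if $\lambda$ has at most $M$ parts, $[s_\lambda]X_{L(H)}$ can be read from
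\[
Z_M(H):=X_{L(H)}(x_1,\dots,x_M),
\]
the generating polynomial of the proper edge colorings of $H$ with colors in $[M]$.

In $M$ variables we have $e_M=x_1\cdots x_M$ and $e_Ms_\lambda=s_{\lambda+(1^M)}$. Hence
\begin{equation}\label{eq:shift}
[s_{\lambda+(k^M)}]\,(e_M^kF)=[s_\lambda]F
\end{equation}
for every symmetric polynomial $F$ in $x_1,\dots,x_M$.

Let $\varepsilon\colon\Lambda\to\Z$ be the ring homomorphism obtained by applying the involution $\omega$ and evaluating at $(1,0,0,\dots)$. For $k\geq1$ it satisfies
\begin{equation}\label{eq:eps}
\varepsilon(e_k)=1\qquad\text{and}\qquad\varepsilon(p_k)=(-1)^{k-1}.
\end{equation}
Moreover, $\varepsilon(s_\lambda)$ is $1$ if $\lambda$ is a column and $0$ otherwise. This gives the following.

\begin{lemma}\label{lem:column}
Let $\widetilde F\in\Lambda$ be homogeneous of degree $M$, and let $F=\widetilde F(x_1,\dots,x_M)$. Then $[s_{(1^M)}]F=\varepsilon(\widetilde F)$.
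\end{lemma}

\section{Edge replacement and the Schur expansion}\label{sec:replacement}

In this section we describe an operation on multigraphs that lengthens cycles and changes $Z_M$ only by a positive constant and a power of $e_M$. The counting argument in the proof is the bipartite form of the classical parity lemma for edge colorings. Restricting the number of variables in order to transfer a negative coefficient to a larger graph is also the method of \cite[Lemma~3.3]{WZZ}, for a different operation.

\begin{definition}\label{def:replace}
Let $B$ be an $M$-regular bipartite multigraph with a distinguished edge $f$ joining $y$ and $y'$. Let $e$ be an edge of a multigraph $H$ joining $v$ and $v'$. The multigraph $H[e\leftarrow B]$ is obtained from the disjoint union of $H-e$ and $B-f$ by adding the edges $vy$ and $y'v'$.
\end{definition}

\begin{proposition}\label{prop:replace}
Suppose that $B$ has $k$ vertices in each class, and let $C$ be the number of its proper edge colorings with colors in $[M]$. Then $C>0$ and
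\[
Z_M(H[e\leftarrow B])=\frac{C}{M}\,e_M^k\,Z_M(H).
\]
In particular, for every partition $\lambda$ with at most $M$ parts,
\[
[s_{\lambda+(k^M)}]X_{L(H[e\leftarrow B])}=\frac CM\,[s_\lambda]X_{L(H)}.
\]
\end{proposition}

\begin{proof}
K\H{o}nig's theorem gives $C>0$. Consider a proper edge coloring of $H[e\leftarrow B]$ with colors in $[M]$. Every vertex of $B$ still has degree $M$, so it meets each color exactly once.

Fix a color $i$, and let $m_i$ be the number of edges of $B-f$ of color $i$. Counting the vertices in the class of $y$, we see that $m_i=k-1$ if $vy$ has color $i$, and $m_i=k$ otherwise. Counting in the other class gives the same statement for $y'v'$. Hence $vy$ and $y'v'$ have the same color.

Give this common color to both $e$ and $f$. We obtain a bijection from the proper edge colorings of $H[e\leftarrow B]$ to the pairs of proper edge colorings of $H$ and $B$ in which $e$ and $f$ have the same color. The bijection preserves the total number of edges of each color. Every coloring of $B$ has weight $e_M^k$, and by symmetry exactly $C/M$ of them give $f$ a prescribed color. This proves the first formula, and the second follows from \eqref{eq:shift}.
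\end{proof}

\begin{example}\label{ex:dipole}
Let $D_M$ consist of two vertices joined by $M$ parallel edges. Then $H[e\leftarrow D_M]$ is obtained by replacing $e$ with a path of length three whose middle edge has multiplicity $M-1$. Here $k=1$ and $C/M=(M-1)!$.
\end{example}

\section{Column coefficients of weighted colorings}\label{sec:column}

Stanley's power sum expansion \cite[Theorem~2.5]{S1} shows that $\varepsilon(X_\Gamma)=(-1)^{|V(\Gamma)|}\chi_\Gamma(-1)$. We need a version of this identity in which each vertex carries its own weight function, and these functions have nonzero constant terms.

Let $\mathbf t$ be a finite set of indeterminates. An element $f(x)=\sum_{k\geq0}f_kx^k$ of $\Z[x][[\mathbf t]]$ is a power series in $\mathbf t$ whose coefficients are polynomials in $x$, so $f(-1)\in\Z[[\mathbf t]]$ is well defined. Fix $M$, and for such an $f$ with $f(0)=1$ put
\[
P(f)=M+\sum_{k\geq1}f_k\,p_k\in\Lambda[[\mathbf t]].
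\]
In the variables $x_1,\dots,x_M$ this becomes $f(x_1)+\dots+f(x_M)$. We apply $\varepsilon$ to elements of $\Lambda[[\mathbf t]]$ coefficientwise.

\begin{definition}\label{def:Phi}
Let $\Gamma$ be a graph. Suppose that each vertex $v$ is given a series $f_v\in\Z[x][[\mathbf t]]$ with $f_v(0)=1$, and write $f_S=\prod_{v\in S}f_v$ for $S\subseteq V(\Gamma)$. We define
\[
\Phi_\Gamma=\sum_{T\subseteq E(\Gamma)}(-1)^{|T|}\prod_{K\in\pi(T)}P(f_K)\in\Lambda[[\mathbf t]].
\]
\end{definition}

\begin{proposition}\label{prop:Phi}
With the notation above, the following statements hold.
\begin{enumerate}
\item We have
\[
\Phi_\Gamma(x_1,\dots,x_M)=\sum_{\kappa}\prod_{v\in V(\Gamma)}f_v(x_{\kappa(v)}),
\]
where $\kappa$ runs over the proper colorings of $\Gamma$ with colors in $[M]$.
\item We have
\[
\varepsilon(\Phi_\Gamma)=\sum_{S\subseteq V(\Gamma)}\chi_{\Gamma[S]}(-1)\,\chi_{\Gamma-S}(M+1)\,f_S(-1),
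\]
where $\Gamma[S]$ and $\Gamma-S$ are the subgraphs induced on $S$ and on its complement.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In $M$ variables, $\prod_{K\in\pi(T)}P(f_K)$ is the weighted sum over all maps $V(\Gamma)\to[M]$ that are constant on each edge of $T$. The claim follows by inclusion--exclusion.

(2) By \eqref{eq:eps},
\[
\varepsilon(P(f))=M-\sum_{k\geq1}f_k(-1)^k=(M+1)-f(-1).
\]
Expand the product $\prod_{K\in\pi(T)}\bigl((M+1)-f_K(-1)\bigr)$, and let $S$ be the union of the blocks $K$ for which the second term is chosen. For a fixed $S$, the sets $T$ that occur are exactly the unions $T_1\cup T_2$ with $T_1\subseteq E(\Gamma[S])$ and $T_2\subseteq E(\Gamma-S)$. The corresponding term is
\[
(-1)^{|T_1|}(-1)^{|\pi(T_1)|}\cdot(-1)^{|T_2|}(M+1)^{|\pi(T_2)|}\cdot f_S(-1),
\]
where $\pi(T_1)$ and $\pi(T_2)$ are taken in $\Gamma[S]$ and $\Gamma-S$, respectively. Summing over $T_1$ and $T_2$ and applying \eqref{eq:whitney} completes the proof.
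\end{proof}

\section{Line graphs with holes of length four and five}\label{sec:short}

Throughout this section $a,b\geq1$, and we write
\begin{equation}\label{eq:notation}
A=a+1,\quad B=b+1,\quad M=A+B,\quad N=M+1,\quad W=MN,\quad z=AB.
\end{equation}

\begin{definition}\label{def:H}
The multigraph $H_4(a,b)$ is constructed as follows.
\begin{enumerate}
\item Start with a $4$-cycle having the edges $p=u_1c_1$, $q=u_1c_2$, $r=u_2c_1$, and $s=u_2c_2$.
\item For $i=1,2$, join $u_i$ to a new vertex $w_i$ by $M-2$ parallel edges, and attach one pendant edge to $w_i$.
\item Attach $a$ pendant edges to $c_1$ and $b$ pendant edges to $c_2$.
\end{enumerate}
The multigraph $H_5(a,b)$ is obtained from $H_4(a,b)$ by deleting the $b$ leaves adjacent to $c_2$, adding a vertex $c_2'$, replacing $s$ by an edge $s=u_2c_2'$, and joining $c_2$ to $c_2'$ by $b$ parallel edges.
\end{definition}

Both multigraphs are connected, with $3M$ edges and maximum degree $M$. For $\ell\in\{4,5\}$, the underlying simple graph of $H_\ell(a,b)$ has exactly one cycle. This cycle has length $\ell$ and contains $p$. In particular, $H_4(a,b)$ is bipartite.

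For $I\subseteq[M]$, let $e_k(\bx\setminus I)$ be the elementary symmetric polynomial of degree $k$ in the variables $x_m$ with $m\in[M]\setminus I$.

\begin{lemma}\label{lem:Z}
Define
\begin{align*}
F&=\sum_{\substack{i,j,k,l\in[M]\\ i\neq j,\ j\neq l,\ l\neq k,\ k\neq i}}(x_i+x_j)(x_k+x_l)\,e_a(\bx\setminus\{i,k\})\,e_b(\bx\setminus\{j,l\}),\\
F'&=\sum_{\substack{i,j,k\in[M]\\ \text{distinct}}}(x_i+x_j)(x_k+x_j)\,e_a(\bx\setminus\{i,k\})\,e_b(\bx\setminus\{j\}).
\end{align*}
Then
\[
Z_M(H_4(a,b))=(M-2)!^2a!\,b!\,e_M^2F,\qquad Z_M(H_5(a,b))=(M-2)!^2a!\,b!\,e_M^2(F+F').
\]
\end{lemma}

\begin{proof}
Let $i,j,k,l$ be the colors of $p,q,r,s$, respectively. The parallel edges at $u_1$ must use all the colors other than $i$ and $j$, which they can do in $(M-2)!$ ways. The $M$ edges at $u_1$ then have total weight $e_M$, and the pendant edge at $w_1$ has color $i$ or $j$. Together these edges contribute $(M-2)!\,e_M(x_i+x_j)$. Likewise, the edges at $u_2$ and $w_2$ contribute $(M-2)!\,e_M(x_k+x_l)$.

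The pendant edges at $c_1$ contribute $a!\,e_a(\bx\setminus\{i,k\})$. In both multigraphs the remaining $b$ edges are adjacent to each other, to $q$, and to $s$, and to no other edge. They therefore contribute $b!\,e_b(\bx\setminus\{j,l\})$.

In both multigraphs we need $i\neq j$, $k\neq l$, and $i\neq k$. In $H_4(a,b)$ we also need $j\neq l$, which gives $F$. In $H_5(a,b)$ the case $j=l$ is allowed, and it gives $F'$.
\end{proof}

\begin{theorem}\label{thm:formula}
With the notation \eqref{eq:notation}, put
\[
\varphi=(W-4z)^2-2z^2\qquad\text{and}\qquad \varphi'=NA(A+1)-WB+8Nz-12z(A+1).
\]
Then
\begin{align*}
[s_{(3^M)}]X_{L(H_4(a,b))}&=(M-2)!^2a!\,b!\,\varphi,\\
[s_{(3^M)}]X_{L(H_5(a,b))}&=(M-2)!^2a!\,b!\,(\varphi+\varphi').
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Z} and \eqref{eq:shift}, it suffices to prove that $[s_{(1^M)}]F=\varphi$ and $[s_{(1^M)}]F'=\varphi'$. Take $\mathbf t=(\alpha,\beta,\gamma,\delta)$, and set
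\[
f_p=\frac{1+\gamma x}{1+\alpha x},\qquad f_q=\frac{1+\gamma x}{1+\beta x},\qquad f_r=\frac{1+\delta x}{1+\alpha x},\qquad f_s=\frac{1+\delta x}{1+\beta x},
\]
and
\[
f_o=\frac{(1+\gamma x)(1+\delta x)}{1+\beta x}.
\]
Let $\Gamma$ be the $4$-cycle with vertices $p,q,s,r$ in this cyclic order, and let $\Gamma'$ be the triangle with vertices $p,r,o$. Write $E(t)=\sum_{k\geq0}e_kt^k$.

By Proposition~\ref{prop:Phi}(1), the coefficient of $\alpha^a\beta^b\gamma\delta$ in $E(\alpha)E(\beta)\Phi_\Gamma$ is a symmetric function that specializes to $F$ in $M$ variables. It is homogeneous of degree $a+b+2=M$, because in each of the series above the degree in $x$ equals the degree in $\mathbf t$. Lemma~\ref{lem:column} and Proposition~\ref{prop:Phi}(2) now give
\begin{equation}\label{eq:main}
[s_{(1^M)}]F=\sum_{S\subseteq V(\Gamma)}\chi_{\Gamma[S]}(-1)\,\chi_{\Gamma-S}(N)\,\theta_S,
\qquad \theta_S=[\alpha^a\beta^b\gamma\delta]\frac{f_S(-1)}{(1-\alpha)(1-\beta)}.
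\end{equation}
The same formula holds with $F'$ and $\Gamma'$ in place of $F$ and $\Gamma$.

Each $f_S(-1)$ has the form $(1-\gamma)^m(1-\delta)^n(1-\alpha)^{-i}(1-\beta)^{-j}$, and then
\[
\theta_S=mn\binom{a+i}{i}\binom{b+j}{j}.
\]
The subsets with $mn\neq0$ are listed in Table~\ref{tab:subsets}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
\hline
graph & $S$ & $\chi(-1)$ on $S$ & $\chi(N)$ off $S$ & $\theta_S$\\
\hline
$\Gamma$ & $\{p,r\}$ & $2$ & $W$ & $A(A+1)/2$\\
& $\{q,s\}$ & $2$ & $W$ & $B(B+1)/2$\\
& $\{p,s\}$, $\{q,r\}$ & $1$ & $N^2$ & $z$\\
& $\{p,q,r\}$, $\{p,r,s\}$ & $-4$ & $N$ & $z(A+1)$\\
& $\{p,q,s\}$, $\{q,r,s\}$ & $-4$ & $N$ & $z(B+1)$\\
& $\{p,q,r,s\}$ & $14$ & $1$ & $z(A+1)(B+1)$\\
\hline
$\Gamma'$ & $\{o\}$ & $-1$ & $W$ & $B$\\
& $\{p,r\}$ & $2$ & $N$ & $A(A+1)/2$\\
& $\{p,o\}$, $\{r,o\}$ & $2$ & $N$ & $2z$\\
& $\{p,r,o\}$ & $-6$ & $1$ & $2z(A+1)$\\
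\hline
\end{tabular}
\medskip
\caption{The nonzero terms of \eqref{eq:main} for $\Gamma$ and $\Gamma'$.}
\label{tab:subsets}
\end{table}

Since $A+B=N-1$, we have
\[
A(A+1)+B(B+1)=W-2z\qquad\text{and}\qquad (A+1)(B+1)=z+N.
\]
Using $W=N^2-N$, we find that the upper part of the table sums to
\begin{align*}
[s_{(1^M)}]F&=W(W-2z)+2N^2z-8N(N+1)z+14z(z+N)\\
&=W^2-8Wz+14z^2=\varphi .
\end{align*}
The lower part sums to
\[
[s_{(1^M)}]F'=-WB+NA(A+1)+8Nz-12z(A+1)=\varphi'.\qedhere
\]
\end{proof}

\begin{example}\label{ex:M4}
Let $a=b=1$. Then $M=4$, $W=20$, and $z=4$, so $\varphi=-16$ and $\varphi'=6$. The coefficients of $s_{(3,3,3,3)}$ for $L(H_4(1,1))$ and $L(H_5(1,1))$ are therefore $-64$ and $-40$. These graphs are connected and claw-free with $12$ vertices, so they are the two graphs of Theorem~\ref{thm:P}.
\end{example}

\begin{corollary}\label{cor:negative}
Let $M\geq4$, $a=\lceil M/2\rceil-1$, and $b=\lfloor M/2\rfloor-1$. Then $s_{(3^M)}$ has a negative coefficient in both $X_{L(H_4(a,b))}$ and $X_{L(H_5(a,b))}$.
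\end{corollary}

\begin{proof}
Put $y=z/W$, so that $y<1/4$. If $M$ is even, then $y=M/(4M+4)$, and if $M$ is odd, then $y=(M-1)/(4M)$. In both cases $y\geq1/5$. The function $1-8y+14y^2$ is decreasing for $y\leq 2/7$ and equals $-1/25$ at $y=1/5$. Hence
\[
\varphi\leq-\frac{W^2}{25}\leq-\frac{M^3}{4},
\]
where the second inequality is equivalent to $(4M-1)(M-4)\geq0$.

It remains to show that $\varphi'<M^3/4$. If $M=2A$, then
\[
\varphi'=A(A-1)(2A-1)<2A^3=\frac{M^3}4 .
\]
If $M=2A-1$, then $A\geq3$ and $\varphi'=2A(A^2-4A+5)$, so that
\[
\frac{M^3}{4}-\varphi'=5A^2-\frac{17}{2}A-\frac14>0 .
\]
Thus $\varphi$ and $\varphi+\varphi'$ are both negative, and Theorem~\ref{thm:formula} gives the result.
\end{proof}

\begin{remark}
Since $W-4z=(a-b)^2+M$, the positive square in $\varphi$ is small exactly when $a$ and $b$ are close. The factor $2$ in the negative term $-2z^2$ is the difference between the $16$ orientations of a $4$-cycle and its $14$ acyclic orientations.
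\end{remark}

\section{Proofs of Theorems~\ref{thmx:A} and~\ref{thmx:B}}\label{sec:proofs}

Fix $M\geq4$. We write $H_4$ and $H_5$ for the multigraphs of Corollary~\ref{cor:negative}.

\begin{theorem}\label{thm:holes}
Let $\ell\geq4$ and $c=\lfloor\ell/2\rfloor+1$. There is a connected multigraph $H$ with $cM$ edges such that every hole of $L(H)$ has length $\ell$ and $[s_{(c^M)}]X_{L(H)}<0$. For $M=4$ this coefficient is $-64\cdot6^{c-3}$ if $\ell$ is even and $-40\cdot 6^{c-3}$ if $\ell$ is odd.
\end{theorem}

\begin{proof}
Let $H^{(0)}=H_4$ if $\ell$ is even and $H^{(0)}=H_5$ if $\ell$ is odd. The underlying simple graph of $H^{(0)}$ has a unique cycle, and this cycle contains an edge of multiplicity one.

Given $H^{(i)}$ with these two properties, choose such an edge $e$ and set
\[
H^{(i+1)}=H^{(i)}[e\leftarrow D_M].
\]
By Example~\ref{ex:dipole}, $H^{(i+1)}$ is connected and has the same two properties. It has $M$ more edges than $H^{(i)}$, and its cycle is longer by two.

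Thus $H=H^{(c-3)}$ has $cM$ edges, and the unique cycle of its underlying simple graph has length $\ell$. By Lemma~\ref{lem:holes}, every hole of $L(H)$ has length $\ell$. Proposition~\ref{prop:replace} gives
\[
[s_{(c^M)}]X_{L(H)}=(M-1)!^{\,c-3}\,[s_{(3^M)}]X_{L(H^{(0)})},
\]
which is negative by Corollary~\ref{cor:negative}. The values for $M=4$ follow from Example~\ref{ex:M4}.
\end{proof}

\begin{theorem}\label{thm:girth}
For every $g\geq3$, there is a simple bipartite graph $H$ of maximum degree $M$ and girth at least $g$ such that $L(H)$ is not Schur positive.
\end{theorem}

\begin{proof}
Choose a simple $M$-regular bipartite graph $B$ of girth at least $g$, with $k$ vertices in each class, and distinguish an edge $f=yy'$. Obtain $H$ by replacing each of the $3M$ edges of $H_4$ by its own copy of $B$, as in Definition~\ref{def:replace}. Then $H$ is simple and has maximum degree $M$.

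The bipartition of $H_4$ extends to $H$. Indeed, in the copy that replaces an edge $vv'$, we put the class of $y$ on the side of $v'$ and the class of $y'$ on the side of $v$.

A cycle of $H$ that lies in one copy of $B-f$ has length at least $g$. Any other cycle enters and leaves some copy through its two attaching edges, and so contains a path from $y$ to $y'$ in $B-f$. This path has length at least $g-1$, since together with $f$ it forms a cycle of $B$. Hence $H$ has girth at least $g$.

Finally, put $c=3+3Mk$. By $3M$ applications of Proposition~\ref{prop:replace}, the coefficient $[s_{(c^M)}]X_{L(H)}$ is a positive multiple of $[s_{(3^M)}]X_{L(H_4)}$. It is therefore negative by Corollary~\ref{cor:negative}.
\end{proof}

\begin{corollary}\label{cor:forbidden}
Let $\mathcal F$ be a finite set of graphs, and suppose that every claw-free graph with no induced subgraph in $\mathcal F$ is Schur positive. Then $\mathcal F$ contains the line graph of a forest of maximum degree at most four.
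\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:girth} with $M=4$ and with $g$ larger than the number of vertices of every member of $\mathcal F$. The resulting graph $L(H)$ is claw-free and not Schur positive, so it has an induced subgraph in $\mathcal F$. This subgraph is the line graph of a subgraph of $H$ with fewer than $g$ edges, and such a subgraph is a forest.
\end{proof}

\end{document}
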